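\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}

\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\Alph{subsection}}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{introthm}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\sS}{\mathbb{S}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Hom}{\mathrm{Hom}}

\title{Computing $C(d,m)$-cohomology by attaching one cell}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Okay's $C(d,m)$-cohomology is a truncated quotient of commutative $d$-torsion $K$-theory in which operator solutions of linear constraint systems define classes. His main theorem describes it in terms of ordinary cohomology in degrees one and two. We give a short proof of this theorem. The splitting comes from attaching a single cell to the suspension of the connective $K$-theory spectrum $ku$. Of the homotopy groups of $ku$ we need only $\pi_0$ and $\pi_1$, and we use neither module spectra nor spectral sequences.
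\end{abstract}

\section{Introduction}

Unitary matrices that commute and have order dividing $d$ give rise to a spectrum $k\mu_d$, which represents \emph{commutative $d$-torsion $K$-theory}. Okay \cite{Okay} introduced it as a variant of commutative $K$-theory \cite{AGLT,GH}, with a view to the linear constraint systems that occur in quantum contextuality and non-local games \cite{Mermin,CM}. To study solutions of such systems by $m\times m$ matrices he derived from $k\mu_d$ a second spectrum $C(d,m)$ and computed the cohomology theory it represents. Our purpose is to simplify that computation.

Fix integers $d,m\geq 1$, and let $\mu_d$ be the group generated by $\omega=e^{2\pi i/d}$. The scalar $m\times m$ matrices define a map $\sS\wedge B\mu_d\to k\mu_d$, and $C(d,m)$ is the second Postnikov section of its cofiber. The two remaining maps of the cofiber sequence give a homomorphism $\zeta:k\mu_d(X)\to C(d,m)(X)$ and a class $\gamma_m^\sS\in H^2(\Omega^\infty C(d,m),\ZZ/d)$. Write
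\[
0\to (\ZZ/d)_m\xrightarrow{i_m}\ZZ/d\xrightarrow{\times m}\ZZ/d\xrightarrow{\pi_m}\frac{\ZZ/d}{m\ZZ/d}\to 0
\]
for the kernel and cokernel of multiplication by $m$. The following is \cite[Theorem III.5]{Okay}.

\begin{introthm}[Okay]
For every pointed connected CW complex $X$ the diagram
\[
\begin{tikzcd}
& H^2(X,(\ZZ/d)_m) \arrow[d,hook]\arrow[r,"(i_m)_*"] & H^2(X,\ZZ/d) \arrow[d,equal] \\
k\mu_d(X) \arrow[d] \arrow[r,"\zeta"] & C(d,m)(X) \arrow[d,two heads] \arrow[r,"\cl"] & H^2(X,\ZZ/d) \\
H^1(X,\ZZ/d) \arrow[r,"(\pi_m)_*"] & H^1(X,\frac{\ZZ/d}{m\ZZ/d}) &
\end{tikzcd}
\]
commutes, where $\cl(f)=f^*(\gamma_m^\sS)$. Moreover $\cl\circ\zeta=0$, and the middle column is a split short exact sequence. A choice of splitting gives
\[
C(d,m)(X)\cong H^1\Big(X,\frac{\ZZ/d}{m\ZZ/d}\Big)\oplus H^2(X,(\ZZ/d)_m).
\]
\end{introthm}

The proof in \cite{Okay}, the only earlier one we know, has four steps. The low homotopy groups of $k\mu_d$ are taken from the calculation of $ku_*(B\mu_d)$ in \cite{BG,Hashimoto}. A comparison of $\Gamma$-spaces then identifies $C(d,m)$ with the cofiber of multiplication by $m$ on $\Sigma H\ZZ/d$. This makes $C(d,m)$ a module over $H\ZZ$, and the structure theorem for such modules \cite[Prop.~5.3]{CG} splits it, an observation that Okay credits to his referee. Finally, the squares are obtained by comparing Atiyah--Hirzebruch spectral sequences.

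We construct the splitting directly. Put $g=\gcd(d,m)$. The bottom cell of $B\mu_d$ gives a map $\Sigma ku\to C(d,m)$, and it extends to
\[
\Sigma ku\cup_g e^2\longrightarrow C(d,m)
\]
because $\pi_1C(d,m)\cong\ZZ/g$. Since $\pi_1ku=0$, the second Postnikov section of the source is $\Sigma H\ZZ/g$, and this is the required summand. No second model of $C(d,m)$ and no module structure are involved. The vanishing of $\pi_1ku$ also lets us read the low homotopy groups of $k\mu_d$ from the $2$-skeleton of $B\mu_d$, and each square is checked on a single homotopy group. From Okay's argument we keep the long exact sequence of the defining cofiber sequence and the reason why $\cl\circ\zeta=0$.

In \S\ref{sec:K} we recall $k\mu_d$ and find its homotopy groups through degree two. The theorem is proved in \S\ref{sec:C}. For completeness, \S\ref{sec:LCS} gives elementary proofs of the consequences for linear constraint systems stated in the introduction of \cite{Okay}.

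\section{Commutative $d$-torsion $K$-theory}\label{sec:K}

This section lists the standard facts we assume and proves what we need about $k\mu_d$.

\subsection{Spectra and Postnikov sections}

We work in the stable homotopy category \cite{Adams,Margolis}. For a spectrum $E$ and a pointed CW complex $X$ put $E(X)=[\Sigma^\infty X,E]=[X,\Omega^\infty E]$. For the Eilenberg--Mac Lane spectrum $\Sigma^nHG$ with $n\geq1$ this group is $H^n(X,G)$. We call $E$ \emph{connected} if $\pi_iE=0$ for $i\leq 0$. The following textbook facts will be used.

\begin{itemize}
\item[(P)] The Postnikov section $p_n:E\to P_nE$ is an isomorphism on $\pi_i$ for $i\leq n$, and $\pi_iP_nE=0$ for $i>n$. Any map from $E$ to a spectrum with no homotopy above degree $n$ factors uniquely through $p_n$.

\item[(H)] If $\pi_iE=0$ for $i<n$, then $P_nE\simeq\Sigma^nH(\pi_nE)$, and taking $\pi_n$ gives a bijection $[E,\Sigma^nHG]\to\Hom(\pi_nE,G)$.

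\item[(C)] The cofiber $C(f)$ of a map $f:E\to F$ of connected spectra is connected, and
\[
\pi_2F\to\pi_2C(f)\to\pi_1E\xrightarrow{f_*}\pi_1F\to\pi_1C(f)\to0
\]
is exact. In particular, $\pi_2C(f)=0$ if $\pi_2F=0$ and $f$ is injective on $\pi_1$.
\end{itemize}

\subsection{The spectrum}

The connective complex $K$-theory spectrum $ku$ has no homotopy in negative degrees, and
\[
\pi_0ku=\ZZ,\qquad \pi_1ku=\pi_1BU=0.
\]
Let $\delta_m:\sS\to ku$ represent the class of $\CC^m$, so that $\delta_m$ is multiplication by $m$ on $\pi_0$. We write
\begin{equation}\label{eq:delta}
k\mu_d=ku\wedge B\mu_d,\qquad \delta_{d,m}=\delta_m\wedge\mathrm{id}:\sS\wedge B\mu_d\to k\mu_d.
\end{equation}

In \cite{Okay} these objects are presented through $\Gamma$-spaces. There $\sS$ and $ku$ are the spectra $\{F(S^n)\}_n$ of two $\Gamma$-spaces $F$, and $\delta_{d,m}$ is the map that $\delta_m$ induces between the spectra $\{F(S^n\wedge B\mu_d)\}_n$. The two presentations agree by a general lemma of Bousfield and Friedlander \cite[Lemma 4.1]{BF}, which \cite{Okay} quotes for the same purpose: for a $\Gamma$-space $F$ and a pointed simplicial set $L$, the natural assembly map $\{F(S^n)\wedge L\}_n\to\{F(S^n\wedge L)\}_n$ is a stable equivalence. For the topological $\Gamma$-space defining $ku$ see \cite[\S2]{GH}; for $\sS$ the assembly map is an isomorphism. From now on we use only (\ref{eq:delta}).

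\subsection{Low dimensional homotopy groups}

Choose a CW model of $B\mu_d$ with $2$-skeleton $Y=S^1\cup_de^2$, where the circle represents $\omega$.

\begin{lem}\label{lem:low}
For $R=\sS$ and $R=ku$ the spectrum $R\wedge B\mu_d$ is connected, and the inclusion $\Sigma R=R\wedge S^1\to R\wedge B\mu_d$ identifies $\pi_1(R\wedge B\mu_d)$ with $(\pi_0R)/d=\ZZ/d$. Under these identifications $\delta_{d,m}$ is multiplication by $m$ on $\pi_1$. Furthermore, $\pi_2k\mu_d=0$.
\end{lem}

\begin{proof}
Apart from its base point, $B\mu_d/Y$ has cells only in dimensions at least $3$, so $\pi_i(R\wedge (B\mu_d/Y))=0$ for $i\leq2$. Hence $\pi_i(R\wedge Y)\to\pi_i(R\wedge B\mu_d)$ is bijective for $i\leq1$ and surjective for $i=2$, and it suffices to prove the lemma with $Y$ in place of $B\mu_d$.

Now $R\wedge Y$ is the cofiber of $d:\Sigma R\to\Sigma R$. By (C) it is connected, with $\pi_1=(\pi_0R)/d$. This is natural in $R$, which gives the claim about $\delta_{d,m}$. Since $\pi_2\Sigma ku=0$ and $d$ is injective on $\pi_1\Sigma ku=\ZZ$, (C) also gives $\pi_2(ku\wedge Y)=0$.
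\end{proof}

\section{$C(d,m)$-cohomology}\label{sec:C}

Here we define the maps that appear in the theorem, construct the splitting, and prove the theorem. We abbreviate
\[
K=(\ZZ/d)_m,\qquad Q=\frac{\ZZ/d}{m\ZZ/d}.
\]
Both groups are cyclic of order $g=\gcd(d,m)$.

\subsection{$C(d,m)$ spectrum}

Form the cofiber sequence
\[
\sS\wedge B\mu_d\xrightarrow{\delta_{d,m}}k\mu_d\xrightarrow{q}C(\delta_{d,m})\xrightarrow{\partial}\Sigma(\sS\wedge B\mu_d).
\]
Lemma \ref{lem:low} and (H) identify $P_1k\mu_d$ with $\Sigma H\ZZ/d$, and $P_2\Sigma(\sS\wedge B\mu_d)$ with $\Sigma^2H\ZZ/d$.

\begin{defn}[{\cite[\S III]{Okay}}]
Set $C(d,m)=P_2C(\delta_{d,m})$ and $z=p_2q:k\mu_d\to C(d,m)$. Let
\[
\gamma:C(d,m)\to\Sigma^2H\ZZ/d
\]
be the map with $\gamma p_2=p_2\partial$, which exists and is unique by (P). The class $\gamma_m^\sS$ is represented by $\Omega^\infty\gamma$. Thus $\cl$ is composition with $\gamma$, and $\zeta$ is composition with $z$.
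\end{defn}

By (C), (P) and Lemma \ref{lem:low}, the homotopy of $C(d,m)$ lies in degrees $1$ and $2$, and the sequence
\[
0\to\pi_2C(d,m)\xrightarrow{\gamma_*}\ZZ/d\xrightarrow{\times m}\ZZ/d\xrightarrow{z_*}\pi_1C(d,m)\to0
\]
is exact. We use it to identify $\pi_2C(d,m)$ with $K$ and $\pi_1C(d,m)$ with $Q$. Then
\begin{equation}\label{eq:onpi}
\gamma_*=i_m\ \text{ in degree }2,\qquad z_*=\pi_m\ \text{ in degree }1,
\end{equation}
and the first Postnikov section sits in a fiber sequence
\begin{equation}\label{eq:post}
\Sigma^2HK\xrightarrow{j}C(d,m)\xrightarrow{p_1}\Sigma HQ,
\end{equation}
where $j$ is the identity on $\pi_2$.

\begin{pro}\label{pro:section}
There is a map $s:\Sigma HQ\to C(d,m)$ with $p_1s=\mathrm{id}$.
\end{pro}

\begin{proof}
By Lemma \ref{lem:low} and (\ref{eq:onpi}), the composite
\[
u:\Sigma ku=ku\wedge S^1\longrightarrow ku\wedge B\mu_d\xrightarrow{z}C(d,m)
\]
induces on $\pi_1$ the surjection $\ZZ\to Q$, whose kernel is $g\ZZ$. Let $W=\Sigma ku\cup_ge^2$ be the cofiber of the map $\Sigma\sS\to\Sigma ku$ representing $g\in\pi_1\Sigma ku$. As $u_*(g)=0$, the map $u$ extends over $W$. By (P) the extension factors through a map $w:P_2W\to C(d,m)$.

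The attaching map is multiplication by $g$ on $\pi_1=\ZZ$, and $\pi_2\Sigma ku=0$. So (C) shows that $W$ is connected, $\pi_1W=\ZZ/g$ and $\pi_2W=0$. Hence $p_1w:P_2W\to\Sigma HQ$ is a map between spectra with homotopy only in degree $1$, where it is the isomorphism $\ZZ/g\to Q$ induced by $u$. It is therefore an equivalence, and we take $s=w(p_1w)^{-1}$.
\end{proof}

\begin{rem}
Building a section cell by cell is a standard technique, and the reason it succeeds here is classical. The $k$-invariant of a spectrum with two adjacent homotopy groups is determined by composition with the Hopf map; this goes back to Eilenberg and Mac Lane \cite{EM}, and is explained in \cite{JO}. The Hopf map kills the generator of $\pi_1\Sigma ku$, so starting from $\Sigma ku$ leaves only one cell to attach. The proof above does not use this description of $k$-invariants.
\end{rem}

\subsection{$C(d,m)$-cohomology}

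In the diagram below the middle column is induced by (\ref{eq:post}), and the left vertical map by $p_1:k\mu_d\to\Sigma H\ZZ/d$. These are the maps that appear in \cite{Okay} as edge homomorphisms.

\begin{thm}[Okay]\label{thm:main}
For every pointed connected CW complex $X$ the diagram
\[
\begin{tikzcd}
& H^2(X,K) \arrow[d,hook]\arrow[r,"(i_m)_*"] & H^2(X,\ZZ/d) \arrow[d,equal] \\
k\mu_d(X) \arrow[d] \arrow[r,"\zeta"] & C(d,m)(X) \arrow[d,two heads] \arrow[r,"\cl"] & H^2(X,\ZZ/d) \\
H^1(X,\ZZ/d) \arrow[r,"(\pi_m)_*"] & H^1(X,Q) &
\end{tikzcd}
\]
commutes, where $\cl(f)=f^*(\gamma_m^\sS)$. Moreover $\cl\circ\zeta=0$, and the middle column is a split short exact sequence. A choice of splitting gives
\[
C(d,m)(X)\cong H^1(X,Q)\oplus H^2(X,K).
\]
\end{thm}

\begin{proof}
With $s$ as in Proposition \ref{pro:section}, the map
\[
(s,j):\Sigma HQ\vee\Sigma^2HK\to C(d,m)
\]
is an isomorphism on homotopy groups, hence an equivalence. Since $p_1s=\mathrm{id}$ and $p_1j=0$, it turns (\ref{eq:post}) into the inclusion of one summand followed by the projection onto the other. Applying $[\Sigma^\infty X,-]$ shows that the middle column is split exact, naturally in $X$ once $s$ is chosen.

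The remaining assertions follow by applying $[\Sigma^\infty X,-]$ to the identities
\[
\gamma j=\Sigma^2H(i_m),\qquad p_1z=\Sigma H(\pi_m)\circ p_1,\qquad \gamma z=0.
\]
By (H), the first can be checked on $\pi_2$ and the second on $\pi_1$, where they are the two equations (\ref{eq:onpi}). For the third, $\gamma z=\gamma p_2q=p_2\partial q=0$.
\end{proof}

\section{Operator solutions of linear constraint systems}\label{sec:LCS}

We now reprove \cite[Corollary IV.12]{Okay}. Nothing in this section is needed for Theorem \ref{thm:main}.

\subsection{Linear constraint systems}

Consider a system $Mx=b$ over $\ZZ/d$ with $r$ equations and $c$ unknowns. A \emph{scalar solution} is a solution $x\in(\ZZ/d)^c$. An \emph{operator solution} over $U(m)$ is a family $A_1,\dots,A_c\in U(m)$ such that $A_i^d=I$, matrices occurring in a common equation commute, and
\begin{equation}\label{eq:op}
\prod_iA_i^{M_{ki}}=\omega^{b_k}I\qquad(1\leq k\leq r).
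\end{equation}
A \emph{topological realization} \cite[Definition IV.2]{Okay} is a connected $2$-dimensional CW complex $X$ with $1$-cells $v_1,\dots,v_c$ and $2$-cells $e_1,\dots,e_r$. The one property we use is that, after all $0$-cells are identified, $e_k$ is attached along the product, in some order, of the $v_i^{M_{ki}}$ with $M_{ki}\neq0$. The cellular coboundary of a $1$-cochain $x$ is then $Mx$, so $H^2(X,\ZZ/d)=\operatorname{coker}M$. The class of $b$ in this group is denoted by $[\tau]$. It vanishes exactly when there is a scalar solution.

\subsection{Applications}

The determinant argument below is a known one; see \cite[Prop.~1]{Frembs}. The argument for part (3) is a form of the path operator method of Okay and Raussendorf \cite{OR}.

\begin{cor}[Okay]
Let $X$ be a topological realization of $Mx=b$.
\begin{enumerate}
\item When $H^2(X,(\ZZ/d)_m)=0$, an operator solution over $U(m)$ forces a scalar solution.
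\item When $\gcd(d,m)=1$, the group $C(d,m)(X)$ vanishes, and an operator solution over $U(m)$ forces a scalar solution.
\item When $X$ is simply connected and $[\tau]\neq0$, no $U(m)$ contains an operator solution.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Let $N$ be the finite group $\operatorname{coker}M$, and write $\det A_i=\omega^{x_i}$. Taking determinants in (\ref{eq:op}) gives $Mx=mb$. Thus $m[\tau]=0=d[\tau]$, and so $g[\tau]=0$. By hypothesis $N/gN\cong H^2(X,K)=0$. Multiplication by $g$ on $N$ is therefore surjective, hence injective, and $[\tau]=0$.

(2) Here $K=Q=0$, so Theorem \ref{thm:main} and part (1) apply.

(3) Given an operator solution, $v_i\mapsto A_i$ defines a homomorphism on the free group $\pi_1(X^1/X^0)$, and hence a homomorphism $\rho:\pi_1X^1\to U(m)$. By (\ref{eq:op}) it sends the attaching loop of $e_k$ to the central element $\omega^{b_k}I$. If $\pi_1X$ is trivial, these loops normally generate $\pi_1X^1$, so $\rho$ takes values in the scalar subgroup $\mu_d\cong\ZZ/d$. It thus defines a class in $H^1(X^1,\ZZ/d)$. A cochain $x$ representing this class takes the value $b_k$ on the boundary of $e_k$. Hence $Mx=b$ and $[\tau]=0$.
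\end{proof}

\begin{rem}
The proof of part (1) in \cite{Okay} uses a lift of $\gamma_m^\sS$ to coefficients in $(\ZZ/d)_m$, asserted in Lemma III.6(2) there. We have avoided it because such a lift need not exist. Take $d=4$, $m=2$ and $X=S^1\cup_2e^2$. Then $H^2(X,G)=G/2G$, so $(i_m)_*=0$. Consider the pinch map $\Sigma^\infty X\to\Sigma^2\sS$ followed by the generator of $\pi_2\Sigma(\sS\wedge B\mu_4)$. Twice the pinch map is zero, so by Lemma \ref{lem:low} this composite is killed by $\Sigma\delta_{4,2}$ and lifts to $C(\delta_{4,2})$. The lift gives a class $f\in C(4,2)(X)$ for which $\cl(f)$ generates $H^2(X,\ZZ/4)\cong\ZZ/2$. Thus $\cl$ does not factor through $(i_m)_*$. Theorem \ref{thm:main} makes no such claim and is unaffected.
\end{rem}

\end{document}
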